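\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathbf M}
\newcommand{\K}{\mathbf K}
\newcommand{\e}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cp}{Cap}
\subjclass[2020]{35K67, 35B45, 35B65, 31C45}

\begin{document}
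\title[Potential estimates in the sub-critical range]{Potential estimates for
sub-critical singular porous medium and $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions to equations of porous medium and $p$-Laplace type are known to be
bounded pointwise by potentials of the data in the range where the prototype has
a fundamental solution. We prove such bounds in the critical and sub-critical
singular range, for coefficients that are only measurable in space and time. The
potential carries a memory term, and we show that this term is necessary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This article is devoted to pointwise potential estimates for singular equations
and systems
\begin{equation}\label{pde}
 \partial_tu-\Div\A(x,t,u,Du^m)=g\qquad\text{in }\Omega_T:=\Omega\times(0,T].
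\end{equation}
Here $\Omega\subset\R^N$ is open, $u$ takes values in $\R^n$, and
$u^m:=|u|^{m-1}u$. Throughout,
\[
 1<p\le2,\qquad p<N,\qquad 0<m(p-1)<1,\qquad s:=\frac1{1-m(p-1)} .
\]
For $\xi\in\R^{nN}$ and $\e\in\R^n$ write $\xi_\e:=\sum_i\e_i\xi^i\in\R^N$. The
Carath\'eodory field $\A$ is only required to satisfy
\begin{equation}\label{structure}
 \A_\e(x,t,u,\xi)\cdot\xi_\e\ge\nu|\xi_\e|^p,\qquad
 |\A_\e(x,t,u,\xi)|\le L|\xi_\e|^{p-1}\qquad\text{whenever }|\e|=1 .
\end{equation}
For $n=1$ these are the usual conditions. For $p=2$ they admit the diagonal
systems $\A^i=a(x,t,u,\xi)\xi^i$ with a bounded, uniformly elliptic matrix $a$.

Potential estimates have been available for $p=2$, $m>\frac{N-2}N$, and for $m=1$,
$p>\frac{2N}{N+1}$. Our aim is to remove these lower bounds. Below them, a
concentrated portion of the data may stay concentrated for a long time, and the
potential has to account for this.

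Fix $z_o=(x_o,t_o)\in\Omega_T$ and $B_R(x_o)\Subset\Omega$. We collect the data in
the measure
\[
 \mu:=|g|\d x\d t+|u(\cdot,0)|\d x\otimes\delta_{\{t=0\}},
 \qquad\text{restricted to }B_R(x_o)\times[0,t_o].
\]
For $\rho,k>0$ and $0\le f\in L^s(\R^N)$ let
\begin{gather*}
 I_\rho f(x):=\int_{B_\rho(x)}\frac{f(y)}{|x-y|^{N-p}}\d y,\qquad
 \theta:=k^{1/s}\rho^p,\\
 U_{\rho,k}(f):=\Big\{(x,t):\ 0\le t_o-t<
 \theta\big(2-e^{|x-x_o|/\rho}\big)+I_\rho f(x)\Big\}.
\end{gather*}
The set $U_{\rho,k}(0)$ is comparable to the intrinsic cylinder
$B_\rho(x_o)\times(t_o-\theta,t_o]$, and $f$ extends it into the past. We charge a
price for this extension and define the \emph{effective mass}
\begin{equation}\label{def-M}
 \M_\gamma(z_o;\rho,k):=\sup_{f\ge0}\Big[\mu\big(U_{\rho,k}(f)\big)
 -\gamma\int_{\R^N}f^s\d x\Big],\qquad\gamma>0 .
\end{equation}
Our first result concerns equations and systems of porous medium type.

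\begin{theorem}\label{thm:pme}
Let $p=2$ and $0<m<1$. There exist $\gamma\in(0,1)$ and $C\ge1$, depending only on
$N,m,\nu,L$, with the following property. Let $u$ be a weak solution to
\eqref{pde} under \eqref{structure}, and let $x_o$ be a Lebesgue point of
$u(\cdot,t_o)$. Then for every $k>0$,
\[
 \Big(\frac{t_o}{R^2}\Big)^{\frac1{1-m}}
 +\int_0^R\frac{\M_\gamma(z_o;\rho,k)}{\rho^N}\frac{\d\rho}\rho\le\frac kC
 \qquad\Longrightarrow\qquad |u(z_o)|\le Ck .
\]
\end{theorem}

For equations of $p$-Laplace type we obtain an estimate of Wolff type.

\begin{theorem}\label{thm:plap}
Let $m=1$ and $1<p<2$. There exist $\gamma\in(0,1)$ and $C\ge1$, depending only on
$N,p,\nu,L$, such that for $u$ and $x_o$ as above,
\[
 |u(z_o)|\le C\Big(\frac{t_o}{R^p}\Big)^{\frac1{2-p}}
 +C\int_0^R\ell(\rho)\frac{\d\rho}\rho,
\]
where $\ell(\rho):=\sup\big(\{0\}\cup\{k>0:\M_\gamma(z_o;\rho,k)>\gamma k\rho^N\}\big)$.
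\end{theorem}

\begin{remark}
If $\M_\gamma$ is replaced by $\theta\mu_o(B_\rho)$, the mass that a stationary
source $\mu_o$ puts into the intrinsic cylinder, then $\ell(\rho)$ is a multiple of
$(\rho^{p-N}\mu_o(B_\rho))^{1/(p-1)}$. This is the integrand of the elliptic Wolff
potential.
\end{remark}

\begin{remark}
Neither theorem involves boundary values or any integrability of $u$ beyond the
definition of a weak solution. Any time before $t_o$ may serve as the initial
time. We work with $g\in L^1$, and only $\mu$ enters the bounds. In this sense they
are a priori estimates for problems with measure data. Existence for such problems
is not discussed here.
\end{remark}

The memory in \eqref{def-M} can be measured by a capacity. For Borel sets
$E\subset\R^N$ put
\begin{gather*}
 \Cp_\rho(E):=\inf\Big\{\int f^s\d x:\ f\ge0,\ I_\rho f\ge1\text{ on }E\Big\},\\
 \K(z_o;\rho,k):=\sup_{\tau\ge\theta}\ \sup_{E}\
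 \frac{\mu(E\times[t_o-\tau,t_o])}{\tau^s\Cp_\rho(E)},
\end{gather*}
with the convention $0/0=0$. The next result is a converse to both theorems.

\begin{theorem}\label{thm:conv}
Let $n=1$, $g\ge0$ and $B_{5R}(x_o)\Subset\Omega$. Let $u\ge0$ be a weak solution
to \eqref{pde} under \eqref{structure} with $u(\cdot,t_o)\le k$ a.e.\ in
$B_{5R}(x_o)$. Then, with $C=C(N,m,p,\nu,L)$,
\[
 \K(z_o;\rho,k)\le C\quad\text{and}\quad\M_C(z_o;\rho,k)\le Ck\rho^N
 \qquad\text{for all }0<\rho\le R .
\]
\end{theorem}

When $\K$ is small, the memory disappears and the classical Riesz potential is
recovered.

\begin{corollary}\label{cor:riesz}
In the setting of Theorem \ref{thm:pme} there is $C=C(N,m,\nu,L)$ such that
$|u(z_o)|\le Ck$, provided $\K(z_o;\rho,k)\le1/C$ for all $\rho\le R$ and
\[
 \Big(\frac{t_o}{R^2}\Big)^{\frac1{1-m}}+\int_0^R
 \frac{\mu\big(B_{2\rho}(x_o)\times[t_o-2k^{1-m}\rho^2,t_o]\big)}{\rho^N}
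 \frac{\d\rho}\rho\le\frac kC .
\]
\end{corollary}

As a by-product we get a criterion for local boundedness.

\begin{corollary}\label{cor:bdd}
Let $p=2$, $0<m<1$, and let $g$ belong to the Lorentz space
$L^{\frac{N+2}2,1}(\Omega'\times(0,T))$ for all $\Omega'\Subset\Omega$. A weak
solution is locally bounded in $\Omega_T$ if
\begin{equation}\label{vanish}
 \lim_{R\downarrow0}\ \sup_{E\subset B_R(x)}\frac1{\Cp_R(E)}\int_E|u(\cdot,0)|\d y=0
 \qquad\text{for every }x\in\Omega .
\end{equation}
For $n=1$ and $u,g\ge0$ this condition is also necessary. If $m<\frac{N-2}N$, every
weak solution $u\in L^r_{\rm loc}(\Omega_T)$ with $N(m-1)+2r\ge0$ is locally
bounded. In particular, for $m=\frac{N-2}{N+2}$ all weak solutions are locally
bounded.
\end{corollary}

\subsection{Novelty and significance}
Kilpel\"ainen \& Mal\'y \cite{KM} bounded solutions of quasilinear elliptic
equations pointwise by the Wolff potential of the right-hand side. Parabolic
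versions for the $p$-Laplacian are due to Liskevich, Skrypnik \& Sobol \cite{LSS}
in the degenerate range, and to Liskevich \& Skrypnik \cite{LS-sing} in the
super-critical singular range. The degenerate porous medium equation was treated in
\cite{LS-pme,BDG13}, and B\"ogelein, Duzaar \& Gianazza \cite{BDG16} reached
$\frac{(N-2)_+}N<m<1$. Stating a potential estimate as an implication for an
intrinsic parameter, as in Theorem \ref{thm:pme}, goes back to the gradient bounds
of Kuusi \& Mingione \cite{KuMi}.

The lower bounds on $m$ and $p$ in this theory are exactly those under which the
Barenblatt solution exists. For $m\le\frac{N-2}N$ a Dirac mass does not diffuse
\cite{BF}. Pierre \cite{Pierre} showed that the admissible initial measures of the
prototype are those that vanish on sets of zero $(2,\frac1{1-m})$-capacity, and
$\Cp_\rho$ is a localized form of this capacity. Upper bounds in this range have
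been sup-estimates under the extra assumption $u\in L^r_{\rm loc}$ with
$N(m-1)+2r>0$; see \cite{DK,BV,DGV}, and \cite{Vaz} for the theory of the prototype
in Lebesgue and Marcinkiewicz spaces. B\"ogelein, Duzaar, Gianazza \& Liao
\cite{BDGL25} extended these sup-estimates to systems with a right-hand side in
a Lebesgue space. Their work is our starting point. It was carried over to
$p$-Laplace systems in \cite{BDGL26} and to doubly nonlinear systems in \cite{Li}.

To our knowledge, Theorems \ref{thm:pme} and \ref{thm:plap} are the first pointwise
potential estimates for $m\le\frac{N-2}N$ and $p\le\frac{2N}{N+1}$. They apply to
solutions that are unbounded in every neighborhood of $z_o$. Since $\A$ is merely
measurable in time and need not be monotone, the proofs cannot use a comparison
principle or a one-sided bound on $\partial_tu$. We point out that
\eqref{structure} is more restrictive for systems than the condition in
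\cite{BDGL25}, and that the right-hand side there has divergence form. Hence
Corollary \ref{cor:bdd} does not contain all of the boundedness results of that
paper.

\subsection{Sharpness of the result}
For $0<m<\frac{N-2}{N+2}$ and a suitable $c>0$, the function
\[
 u(x,t)=c\,(1-t)_+^{\frac1{1-m}}|x|^{-\frac2{1-m}}
\]
is a weak solution of $\partial_tu=\Delta u^m$ that is unbounded for all $t<1$. So
the data in small cylinders around $z_o$ cannot control $u(z_o)$. Theorem
\ref{thm:conv} shows that \eqref{def-M} measures the influence of the past
correctly, for every equation in the class.

Two gaps separate the upper bounds from their converse. First, the price $\gamma$
is small in the former and large in the latter. This reflects the freedom to
multiply $\A$ by a constant. Second, the upper bounds require an integral over the
scales, while the converse controls each scale. The same gap occurs for the heat
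equation, as $g=(|x|^2+|t|)^{-1}$ shows. We do not claim a lower bound for the value
$u(z_o)$ itself: the converse concerns the supremum of $u(\cdot,t_o)$.

\subsection{Main technical tools}
The usual energy estimate for $(|u|-k)_+$ has an integral of $|u|$ over the level
set on its right-hand side. In the sub-critical range this term cannot be recovered
from the left-hand side. Proposition \ref{prop:main} replaces it by the
\emph{measure} of the level set plus the effective mass.

To prove it, we test the equation at a variable level $\kappa(x,t)$. This level is
the upper envelope of separable profiles, one for each spatial scale $r_i$, and the
$i$-th profile vanishes on a graph $t=S_i(x)$, which we call a front. Going
backward in time, we pass from $r_i$ to $r_{i+1}$ once the level set is thin at the
smaller scale. A delay in this passage forces dissipation, and the dissipation pays
for all error terms. The total delay is at most $I_\rho f$, where $\int f^s$ is
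again bounded by the dissipation. This leads to \eqref{def-M}.

The summation over scales then follows the scheme of \cite{KM}. The converse
combines the gradient estimate behind the $L^1$-Harnack inequality \cite{HP,DGV}
with Sawyer's argument for weak type inequalities \cite{Sawyer}.

\subsection{Structure of the paper}
Sections \ref{S:2} and \ref{S:3} contain definitions and tools, and Section
\ref{S:4} the energy bounds. The Caccioppoli inequality with memory is proved in
Section \ref{S:5}. The potential estimates follow in Section \ref{S:6}, and the
remaining results in Section \ref{S:7}.

\section{Notation and definition}\label{S:2}

\subsection{Notation}
We write $B_r=B_r(0)$, $Q_r=B_r\times(-r^p,0]$, and
\[
 q:=\frac1m,\qquad\alpha:=q+1-p>0,\qquad\text{so that}\qquad
 s=\frac q\alpha,\qquad s':=\frac s{s-1}=\frac q{p-1}.
\]
The \emph{data} are $N,m,p,\nu,L$. Unless stated otherwise, constants $c,C$ depend
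only on them. By Fatou's lemma, $\M_\gamma$ and $\ell$ are lower semicontinuous in
$\rho$, hence measurable. Note that $\M_\gamma$ is non-increasing in $\gamma$.

\subsection{Notion of weak solution}
\begin{definition}
Let $g\in L^1(0,T;L^1_{\rm loc}(\Omega,\R^n))$. A map
\[
 u\in C^0\big([0,T];L^{1+m}_{\rm loc}(\Omega,\R^n)\big)\quad\text{with}\quad
 u^m\in L^p\big(0,T;W^{1,p}_{\rm loc}(\Omega,\R^n)\big)
\]
is a \emph{weak solution} if it satisfies \eqref{pde} in the sense of
distributions.
\end{definition}

The upper bounds use only an inequality for $|u|^m$. We call $\phi(x,t,\xi)\ge0$ a
\emph{test integrand} if it is Lipschitz, has compact support in $x$, vanishes for
$\xi$ near $0$, and is independent of $\xi$ for large $\xi$. We associate to it
$\Phi(x,t,\xi):=\int_0^\xi\phi(x,t,\zeta)q\zeta^{q-1}\d\zeta$.

\begin{definition}
Let $\mu$ be a finite measure on $B_R\times[-T,0]$, and let $v\ge0$ satisfy
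$v^q\in C^0([-T,0];L^1(B_R))$ and $v\in L^p(-T,0;W^{1,p}(B_R))$. The pair $(v,\mu)$
is a \emph{subsolution} in $B_R\times[-T,0]$ if there are a vector field $A$ and a
function $g\ge0$ with
\begin{gather*}
 A\cdot\nabla v\ge\nu|\nabla v|^p,\qquad|A|\le L|\nabla v|^{p-1},\\
 g\d x\d t+v^q(\cdot,-T)\d x\otimes\delta_{\{t=-T\}}\le\mu,
\end{gather*}
such that for all test integrands and all $-T\le t_1<t_2\le0$,
\begin{equation}\label{renorm}
\begin{aligned}
 \int\Phi(x,t,v)\d x\Big|_{t_1}^{t_2}
 &+\int_{t_1}^{t_2}\!\!\int A\cdot\nabla\big[\phi(x,t,v)\big]\d x\d t\\
 &\le\int_{t_1}^{t_2}\!\!\int\big[(\partial_t\Phi)(x,t,v)+g\,\phi(x,t,v)\big]\d x\d t .
\end{aligned}
\end{equation}
We extend $v$, $\nabla v$ and $\mu$ by zero to $\R^{N+1}$.
\end{definition}

Subsolutions are preserved by the scaling
\begin{equation}\label{scaling}
 \tilde v(x,t)=l^{-1}v(rx,l^\alpha r^pt),\qquad
 \tilde\mu(E)=l^{-q}r^{-N}\mu\big(\{(rx,l^\alpha r^pt):(x,t)\in E\}\big).
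\end{equation}
Substituting $f(x)=l^\alpha\tilde f(x/r)$ in \eqref{def-M} shows that the effective
mass of $\tilde\mu$ at $(0;\rho,1)$ equals $l^{-q}r^{-N}\M_\gamma(0;r\rho,l^q)$. The
quantity $\K$ is invariant. If $m=1$ and $l\ge0$, then $((v-l)_+,\mu)$ is a
subsolution together with $(v,\mu)$, by a shift of the variable $\xi$.

\section{Auxiliary material}\label{S:3}

The first lemma is a form of the chain rule of Alt \& Luckhaus \cite{AL}.

\begin{lemma}\label{lem:chain}
Let $u$ be a weak solution and translate $z_o$ to the origin. Then $(|u|^m,\mu)$ is
a subsolution in $B_R\times[-t_o,0]$. If $n=1$ and $u\ge0$, then \eqref{renorm}
holds with equality, with $A=\A$ and the original $g$, for every bounded Lipschitz
$\phi$ that is compactly supported in $x$ and monotone in $\xi$.
\end{lemma}

\begin{proof}
Put $v=|u|^m$, $\e=u/|u|$ and $\varphi=\phi(x,t,v)\e$. This is a bounded map in
$L^p(W^{1,p}_0)$. If $\phi$ is non-decreasing in $\xi$, then
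$w\mapsto\Phi(x,t,|w|^m)$ is convex on $\R^n$, so that
\[
 \Phi(x,t,v(t+h))-\Phi(x,t,v(t))\ge\varphi(t)\cdot\big(u(t+h)-u(t)\big).
\]
Divide by $h$, insert the Steklov averaged equation, and let $h\downarrow0$ and
$h\uparrow0$. The two resulting inequalities combine to
\[
 \int\Phi\d x\Big|_{t_1}^{t_2}+\iint\A\cdot D\varphi\d x\d t
 =\iint\big[\partial_t\Phi+g\cdot\varphi\big]\d x\d t .
\]
Every test integrand is a difference of two non-decreasing ones, so this identity
holds for all of them. On $\{v>0\}$ complete $\e$ to an orthonormal basis
$\e,\e^2,\dots,\e^n$. Since $\nabla v=(Du^m)_\e$, we have
\[
 \A\cdot D\varphi=\A_\e\cdot\nabla[\phi(x,t,v)]
 +\frac\phi v\sum_{j=2}^n\A_{\e^j}\cdot(Du^m)_{\e^j}.
\]
The sum is non-negative by \eqref{structure}. This gives \eqref{renorm} with
$A=\A_\e\1_{\{v>0\}}$ and with $|g|$ in place of $g$. For scalar $u\ge0$ the same
argument applies with $\varphi=\phi(x,t,v)$.
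\end{proof}

We quote the capacitary strong type inequality and the Muckenhoupt--Wheeden
inequality from \cite[Theorems 7.1.1 and 3.6.2]{AH}. By scaling, the constants do
not depend on $\rho$.

\begin{lemma}\label{lem:AH}
For $0\le f\in L^s(\R^N)$ and every measure $\omega\ge0$ on $\R^N$,
\begin{align}
 \int_0^\infty\lambda^{s-1}\Cp_\rho(\{I_\rho f\ge\lambda\})\d\lambda
 &\le C\int f^s\d x,\label{strong}\\
 \|I_\rho\omega\|_{L^{s'}}
 &\le C\Big\|\sup_{r\le\rho}r^{p-N}\omega(B_r(\cdot))\Big\|_{L^{s'}}.\label{MW}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:nomemory}
There is a constant $C_o$ such that $\gamma\ge C_o\K(z_o;\rho,k)$ implies
\[
 \M_\gamma(z_o;\rho,k)\le\mu\big(B_{2\rho}(x_o)\times[t_o-2\theta,t_o]\big).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the cylinder on the right. On $U_{\rho,k}(f)\setminus Q$ we have
$I_\rho f(x)>\theta$ and $I_\rho f(x)>\frac12(t_o-t)$. This set is therefore covered
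by the sets $\{I_\rho f\ge2^j\theta\}\times[t_o-2^{j+2}\theta,t_o]$, $j\ge0$. By
\eqref{strong}, its measure is at most
\[
 4^s\K\sum_{j\ge0}(2^j\theta)^s\Cp_\rho(\{I_\rho f\ge2^j\theta\})
 \le C_o\K\int f^s\d x .\qedhere
\]
\end{proof}

Finally, we need the linear potential estimate. Here $p=2$ and
$|z|_P:=|x|+|t|^{1/2}$.

\begin{lemma}\label{lem:linear}
Let $0\le w\in L^\infty(Q_2)$ with $\nabla w\in L^2(Q_2)$ satisfy
$\partial_tw-\Div E\le\lambda$, where $E\cdot\nabla w\ge\nu_1|\nabla w|^2$ and
$|E|\le L_1|\nabla w|$. Assume that $\lambda\ge0$ is the sum of an $L^1$-function
and of an $L^1$-function on one time slice. Then, with $C=C(N,\nu_1,L_1)$,
\[
 w(z)\le C\iint_{Q_2}w\d x\d t+C\int_{Q_2}\frac{\d\lambda(z')}{|z-z'|_P^N}
 \qquad\text{for a.e.\ }z\in Q_1 .
\]
\end{lemma}

\begin{proof}
Where $\nabla w\ne0$ put $\mathbf n=\nabla w/|\nabla w|$, $\mathbf b=E/|\nabla w|$ and
$a=\mathbf b\otimes\mathbf b/(\mathbf b\cdot\mathbf n)+\mathrm{Id}-\mathbf n\otimes\mathbf n$.
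Elsewhere put $a=\mathrm{Id}$. Then $a$ is symmetric, bounded and uniformly
elliptic, and $E=a\nabla w$. Let $P$ be the potential of $\lambda|_{Q_2}$ with
respect to the fundamental solution of $\partial_t-\Div a\nabla$. Aronson's Gaussian
bound \cite{Ar} estimates $P$ by the last term above.

Let $P_j\uparrow P$ be the potentials of the truncations $\lambda_j$ of $\lambda$ at
height $j$. The functions $(w-P_j)_+\le w$ satisfy the energy inequalities of a
subsolution up to an error $C\|w\|_\infty(\lambda-\lambda_j)(Q_2)$, which tends to
$0$. Hence $(w-P)_+$ satisfies them exactly, and the De Giorgi--Moser estimate gives
$\sup_{Q_1}(w-P)_+\le C\iint_{Q_2}w$.
\end{proof}

\section{Energy bounds}\label{S:4}

In this section $(v,\mu)$ is a subsolution in $B_R\times[-T,0]$. We fix
\[
 K:=4\cdot20^{1/\alpha},\qquad\kappa_*:=8^{-1/\alpha},\qquad\beta:=\frac p{N+p}.
\]

\begin{lemma}\label{lem:energy}
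Let $\kappa\colon B_R\times[-T,0]\to[\kappa_*,\infty]$ be such that
$\min\{\kappa,M\}$ is Lipschitz for every $M$, and $\kappa=\infty$ for $|x|\ge R-1$.
Then
\begin{align*}
 \int\big(v^q-(K\kappa)^q\big)_+(x,0)\d x
 &+\iint_{\{\kappa<v<K\kappa\}}\frac{|\nabla v|^p}\kappa\d x\d t\\
 \le C\mu(\{\kappa<\infty\})
 &+C\iint_{\{v>\kappa\}}\Big[\kappa^{q-1}|\partial_t\kappa|
 +\frac{|\nabla\kappa|^p}\kappa\Big]\d x\d t .
\end{align*}
\end{lemma}

\begin{proof}
Let $\chi(\xi)=\min\{(\xi-1)_+/(K-1),1\}$ and
$F(\xi,l)=\int_0^\xi\chi(\zeta/l)q\zeta^{q-1}\d\zeta$. Then
\[
 (\xi^q-(Kl)^q)_+\le F(\xi,l)\le\xi^q\1_{\{\xi>l\}},\qquad
 |\partial_lF(\xi,l)|\le Cl^{q-1}\1_{\{\xi>l\}}.
\]
Use \eqref{renorm} on $[-T,0]$ with $\phi=\eta(x)\chi(\xi/\kappa_M)$, where
$\kappa_M=\min\{\kappa,M\}$ and $\eta$ is a cut-off function equal to $1$ on
$B_{R-1}$. By Young's inequality,
\[
 A\cdot\nabla[\chi(v/\kappa_M)]\ge\kappa_M^{-1}
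 \big[c|\nabla v|^p-C|\nabla\kappa_M|^p\big]\1_{\{\kappa_M<v<K\kappa_M\}} .
\]
The derivatives of $\kappa_M$ vanish a.e.\ on $\{\kappa\ge M\}$. The initial term,
the source term and the term containing $\nabla\eta$ add up to at most
\[
 \mu(\{\kappa<\infty\})+\int_{\{v(\cdot,-T)>M\}}v^q(x,-T)\d x
 +\iint_{\{v>M\}}\big[g+|A||\nabla\eta|\big]\d x\d t .
\]
The last two integrals tend to $0$ as $M\to\infty$, and Fatou's lemma finishes the
proof.
\end{proof}

The next lemma is of De Giorgi type. The dissipation between two levels plays the
role of a right-hand side.

\begin{lemma}\label{lem:measure}
Let $B_{2\rho}(y)\subset B_R$, $t_*\in\R$, $l>0$, and
$\Gamma^{-1}\le\tau/(l^\alpha\rho^p)\le\Gamma$. Put
\[
 Q=B_\rho(y)\times(t_*-2\tau,t_*-\tau),\qquad
 Q^*=B_{2\rho}(y)\times(t_*-4\tau,t_*-\tfrac12\tau).
\]
Then $|Q\cap\{v>4l\}|\le CX^{1/(1-\beta)}|Q|$, where $C$ also depends on $\Gamma$ and
\[
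 X:=\frac{|Q^*\cap\{v>l\}|}{|Q|}+\frac1{l^q\rho^N}
 \bigg[\frac1l\iint_{Q^*\cap\{l<v<4l\}}|\nabla v|^p\d x\d t+\mu(Q^*)\bigg].
\]
\end{lemma}

\begin{proof}
Let $h$ be piecewise linear, with $h=1$ on $[2l,3l]$ and $h=0$ outside $[l,4l]$.
Then $H(\xi)=\int_0^\xi h(\zeta)q\zeta^{q-1}\d\zeta$ satisfies $H(\xi)\le\xi^q$ and
$cl^q\1_{\{\xi>3l\}}\le H\le Cl^q\1_{\{\xi>l\}}$. Take $\phi=\zeta(x,t)h(\xi)$ and
$t_1=\max\{-T,t_*-4\tau\}$ in \eqref{renorm}. Here $\zeta$ is a standard cut-off
function that equals $1$ on $Q$ and vanishes on the parabolic boundary of $Q^*$. We
use
\[
 |h'(v)|\,A\cdot\nabla v+h(v)|A||\nabla\zeta|
 \le C\big[l^{-1}|\nabla v|^p+l^{p-1}\rho^{-p}\big]\1_{\{l<v<4l\}}
\]
and $l^{p-1}\rho^{-p}\le\Gamma l^q/\tau$. This yields
$|B_\rho(y)\cap\{v(\cdot,t)>3l\}|\le CX\rho^N$ for all $t\in(t_*-2\tau,t_*-\tau)$.
For $w=\min\{(v-3l)_+/l,1\}$, the inequalities of H\"older and Sobolev give on each
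of these slices
\[
 \int_{B_\rho(y)}w^p\d x\le CX^{p/N}\int_{B_\rho(y)}\big[\rho^p|\nabla w|^p+w^p\big]\d x .
\]
The time integral of the last integral is at most $CX|Q|$. Since
$1+\frac pN=\frac1{1-\beta}$, the claim follows.
\end{proof}

\section{A Caccioppoli inequality with memory}\label{S:5}

We fix $\delta\le10^{-6}$, depending on the data, such that
$\delta^{\frac12-p}\ge10^5K^\alpha$. Given $\eps\in(0,1)$, we call $v$
\emph{admissible} if
\[
 \cN_v(y,\tau):=\frac{\big|\{(x,t)\in B_1(y)\times(-2000\tau,0]:\,v^\alpha>\tau/4\}\big|}
 {\tau|B_1|}\le10^4\eps
\]
for all $y\in\R^N$ and $\tau\ge e^{\delta|y|}$. This holds trivially when
$T\le\eps$. We further set $Q^\circ:=B_2\times(-9,0]$,
$v_\delta(x,t):=v(\delta x,\delta^pt)$, and
\[
 \cY(v):=|Q_{1/\delta}\cap\{v>\kappa_*\}|,\qquad
 \cM(\mu):=\inf_{\Lambda\le\rho\le2\Lambda}\M_\gamma(0;\rho,1).
\]

\begin{proposition}\label{prop:main}
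There are $\eps,\gamma_o,\eta_o\in(0,1)$ and $\Lambda,C\ge1$, depending only on the
data, with the following property. Let $\gamma\le\gamma_o$, and let $(v,\mu)$ be a
subsolution in $B_R\times[-T,0]$ with $v$ admissible and $R\ge\Lambda(1+T)^{1/3}$.
Then
\begin{equation}\label{cacc}
\begin{aligned}
 \int_{B_2}\big(v^q(x,0)-(K\kappa_*)^q\big)_+\d x
 &+\iint_{Q^\circ\cap\{\kappa_*<v<K\kappa_*\}}|\nabla v|^p\d x\d t+\mu(Q^\circ)\\
 &\le C\big[\cY(v)+\cM(\mu)\big].
\end{aligned}
\end{equation}
If in addition $\cY(v)+\cM(\mu)\le\eta_o$, then
\begin{equation}\label{next}
 \cN_{v_\delta}(y,\tau)\le10^4\eps\qquad\text{for all }y\in\R^N\text{ and }
 \tau\ge\tfrac12e^{\delta|y|}.
\end{equation}
\end{proposition}

The rest of this section contains the proof. The constants $c,C$ are independent of
$\eps$ and of the index $i$. We choose $\eps$ first, then $\Lambda$, $\gamma_o$ and
$\eta_o$.

\subsection{Construction of a system of fronts}
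Let $r_i=\delta^i$, $\theta_0(x)=e^{\delta|x|}$ and $S_0=1000\theta_0-2000$. Suppose
that $S_i$ and $\theta_i>0$ are locally Lipschitz functions on $\R^N$ with
\begin{equation}\label{slope}
 |\nabla\log\theta_i|\le1/r_i,\qquad|\nabla S_i|\le2\sqrt\delta\,\theta_i/r_i .
\end{equation}
This is true for $i=0$. Put
\[
 \sigma_i(x,t):=S_i(x)-t,\qquad\kappa_i:=\big((\sigma_i)_+/r_i^p\big)^{1/\alpha}.
\]
On $\{\sigma_i>0\}$ we define a function and a measure by
\[
 w_i:=\frac{\kappa_i^{p-1}}{r_i^p}\1_{\{v>\kappa_i\}}
 =\frac{\kappa_i^q}{\sigma_i}\1_{\{v>\kappa_i\}},\qquad
 \fd_i:=\frac{|\nabla v|^p}{\kappa_i}\1_{\{\kappa_i<v<K\kappa_i\}}\d x\d t+\mu .
\]
For $y\in\R^N$ and $\tau\ge\theta_i(y)$ consider the cylinders
\begin{align*}
 Q_i(y,\tau)&:=B_{r_{i+1}}(y)\times\{t:\tau<S_i(y)-t<2\tau\},\\
 Q^*_i(y,\tau)&:=B_{2r_{i+1}}(y)\times\{t:\tfrac12\tau<S_i(y)-t<4\tau\}.
\end{align*}
On $B_{2r_{i+1}}(y)$, a function whose logarithm is $1/r_i$-Lipschitz varies by a
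factor of at most $1.1$, and $|S_i-S_i(y)|\le\theta_i(y)/8$. We use this repeatedly.
In particular,
\begin{equation}\label{inside}
 \tfrac18\theta_i\le\tfrac14\tau\le\sigma_i\le5\tau\qquad\text{on }Q_i^*(y,\tau).
\end{equation}
We attach to the pair $(y,\tau)$ the numbers
\[
 a_i:=\frac{|Q_i^*\cap\{v>\kappa_i\}|}{|Q_i|},\qquad
 b_i:=\frac{|Q_i\cap\{v>K\kappa_i\}|}{|Q_i|},\qquad
 h_i:=\frac{\fd_i(Q_i^*)}{(\tau/r_i^p)^s\,r_i^N},
\]
and call it \emph{critical} if $b_i(y,\tau)\ge\eps$. As $v$ vanishes for
$t\notin[-T,0]$, critical pairs satisfy $\tau\le T/\eps$. With $\sup\emptyset=0$, let
\[
 \vartheta_i(x):=\sup\big\{\tau e^{-|x-y|/r_i}:(y,\tau)\text{ is critical}\big\},\qquad
 \Theta_i:=\max\{\theta_i,\vartheta_i\}.
\]
Either $\vartheta_i\equiv0$, or $\log\vartheta_i$ is $1/r_i$-Lipschitz. No pair with
$\tau>\Theta_i(y)$ is critical. Next, define the finite quantities
\begin{gather*}
 Y_i:=\iint_{\{\theta_i/8\le\sigma_i\le200\Theta_i\}}w_i\d x\d t,\qquad
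 Y_i^o:=\iint_{\{\theta_i/8\le\sigma_i\le200\theta_i\}}w_i\d x\d t,\\
 G_i^+:=\fd_i\big(\{\theta_i/8\le\sigma_i\le100\Theta_i\}\big).
\end{gather*}
The \emph{delay} at the $i$-th scale is
\begin{equation}\label{delay}
 d_i:=\begin{cases}10\,\Theta_i&\text{if }G_i^+\le\eps^{-\beta/2}Y_i,\\
 100\,\Theta_i&\text{otherwise.}\end{cases}
\end{equation}
Finally, we set
\[
 S_{i+1}:=S_i-d_i,\qquad\theta_{i+1}:=\sqrt\delta\,d_i,\qquad
 D_i:=\{\theta_i/8\le\sigma_i\le d_i\},\qquad G_i:=\fd_i(D_i).
\]
Since $|\nabla S_{i+1}|\le2d_i/r_i=2\sqrt\delta\,\theta_{i+1}/r_{i+1}$, condition
\eqref{slope} holds for $i+1$, and the construction continues.

The sets $D_i$ are pairwise disjoint. From $\sigma_i=\sigma_{i+1}+d_i$ and the choice
of $\delta$ we obtain
\begin{equation}\label{levels}
 \kappa_{i+1}^\alpha\le\delta^{-p}\kappa_i^\alpha\quad\text{everywhere},\qquad
 \kappa_{i+1}\ge K\kappa_i\quad\text{on }\{\sigma_{i+1}\ge\theta_{i+1}/8\}.
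\end{equation}
Moreover, $d_i\le100(\theta_i+\vartheta_i)$ and $100\sqrt\delta\le\frac12$ imply
\begin{equation}\label{total}
 \sum_{i=0}^jd_i\le200\Big(\theta_0+\sum_{i=0}^j\vartheta_i\Big)\qquad\text{for all }j\ge0 .
\end{equation}

\subsection{Localization}\label{SS:loc}
Let $\bar\tau=\max\{20,T/\eps\}$, $R_0=\delta^{-1}\log\bar\tau$ and
$R_i=R_0+2-2^{1-i}$. We take $\Lambda$ so large that $R\ge R_0+4$. By induction,
$\Theta_i\le\max\{\theta_0,\bar\tau\}$, and this equals $\theta_0$ for $|x|\ge R_0$.
We claim that
\begin{equation}\label{far}
 S_i(x)\ge500\,\theta_0(x)\qquad\text{for }|x|\ge R_i .
\end{equation}
Indeed, $S_0\ge900\theta_0$ for $|x|\ge R_0$. Assume \eqref{far} for all indices
$j\le i$. A critical cylinder at step $j$ meets $\{t<0\}$, so its center satisfies
$S_j(y)<2\bar\tau$, and hence $|y|<R_j$. For $|x|\ge R_{i+1}$ we infer
\[
 \sum_{j\le i}\vartheta_j(x)\le\bar\tau\sum_{j\ge0}\exp\big(-(2\delta)^{-j}\big)
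 \le\theta_0(x),
\]
and \eqref{total} gives \eqref{far} for $i+1$.

Consequently, all critical pairs have $|y|<R_0+2$. If $|y|\ge R_0+2$, then
$Q_i^*(y,\frac45d_i(y))\subset\{t>0\}$, where $v=0$. For $|y|<R_0+2$ we may apply
Lemma \ref{lem:measure} with $\rho=r_{i+1}$ and $l=(5\tau/r_i^p)^{1/\alpha}$. By
\eqref{inside}, $\kappa_i\le l$ and $4l\le K\kappa_i$ on $Q_i^*$. We conclude that
\begin{equation}\label{DG}
 b_i^{1-\beta}\le C(a_i+h_i)
\end{equation}
for all critical pairs and for all pairs of the form $(y,\frac45d_i(y))$.

\subsection{Estimates on a single front}
\begin{lemma}\label{lem:front}
If $\eps$ is small in terms of the data, then for all $i\ge0$:
\begin{enumerate}
\item[(i)] $a_i(y,\tau)\le C\eps$ whenever $\tau\ge\theta_i(y)$;
\item[(ii)] every critical pair satisfies
$(\tau/r_i^p)^sr_i^N\le C\eps^{\beta-1}G_i$, and
\[
 W_i:=\int_{\R^N}(\vartheta_i/r_i^p)^s\d x\le C\eps^{\beta-1}G_i;
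\]
\item[(iii)] $Y_i\le Y_i^o+C\eps^\beta G_i$;
\item[(iv)] $Y_{i+1}^o\le C\eps^{\beta/2}(Y_i+G_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $Q_0^*(y,\tau)$ we have $t>-2000\tau$ and $\kappa_0^\alpha\ge\tau/4$. So for
$i=0$ the claim follows from admissibility. For $i\ge1$ put
$\tau'=d_{i-1}(y)+\frac12\tau\le C\tau$. Up to a null set, $Q_i^*(y,\tau)$ is covered
by $Q_{i-1}(y,2^j\tau')$, $j=0,1,2$. None of these cylinders is critical, because
$\tau'>\Theta_{i-1}(y)$. By \eqref{inside} and \eqref{levels},
$\kappa_i\ge K\kappa_{i-1}$ on $Q_i^*$. Thus
$|Q_i^*\cap\{v>\kappa_i\}|\le7\eps\tau'|B_{r_i}|\le C\eps|Q_i|$.

(ii) For a critical pair, \eqref{DG} and (i) give
$h_i\ge c\eps^{1-\beta}-C\eps\ge\frac c2\eps^{1-\beta}$. Moreover
$\tau\le\vartheta_i(y)$, so $Q_i^*(y,\tau)\subset D_i$ by \eqref{inside}. This proves
the first assertion. Now partition $\R^N$ into cubes $P$ of side $r_i$, and let
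$\tau_P$ be the supremum of $\tau$ over the critical pairs with $y\in P$. We have
just shown that
\[
 (\tau_P/r_i^p)^sr_i^N\le C\eps^{\beta-1}\fd_i\big(D_i\cap(3P\times\R)\big).
\]
Since $\vartheta_i(x)^s\le\sum_P\tau_P^s\exp(-s\operatorname{dist}(x,P)/r_i)$,
integration and summation over $P$ give the bound for $W_i$.

(iii) Let $200\theta_i(x)<\sigma_i(x,t)\le200\vartheta_i(x)$ and $|y-x|<r_{i+1}$. Then
$4\theta_i(y)<S_i(y)-t<400\vartheta_i(y)$. Hence $(x,t)\in Q_i^*(y,\tau_j)$ for some
$j\ge0$ such that $\tau_j:=2^{-j}100\vartheta_i(y)\ge\theta_i(y)$. On this cylinder,
$w_i\le C(\tau_j/r_i^p)^s\tau_j^{-1}\1_{\{v>\kappa_i\}}$. Averaging over $y$ and using
(i) and (ii), we find
\[
 Y_i-Y_i^o\le C\int_{\R^N}\sum_{j:\,\tau_j\ge\theta_i(y)}(\tau_j/r_i^p)^sa_i(y,\tau_j)\d y
 \le C\eps W_i\le C\eps^\beta G_i .
\]

(iv) Let $Z$ be the domain of integration in $Y_{i+1}^o$. Since
$200\sqrt\delta\le\frac14$, we have $d_i<\sigma_i\le\frac54d_i$ on $Z$. By
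\eqref{levels},
\[
 w_{i+1}\le Cw_i\1_{\{v>K\kappa_i\}}\qquad\text{on }Z .
\]
In particular $Y_{i+1}^o\le CY_i$. In the second case of \eqref{delay} we have
$Y_i\le\eps^{\beta/2}G_i^+=\eps^{\beta/2}G_i$, and we are done.

In the first case put $\tau_y=\frac45d_i(y)=8\Theta_i(y)$. Each $(x,t)\in Z$ lies in
$Q_i(y,\tau_y)$ for all $y\in B_{r_{i+1}}(x)$. The pairs $(y,\tau_y)$ are not
critical, so \eqref{DG} gives $b_i\le\eps^\beta b_i^{1-\beta}\le C\eps^\beta(a_i+h_i)$.
By \eqref{inside}, $Q_i^*(y,\tau_y)\subset\{\theta_i/8\le\sigma_i\le100\Theta_i\}$.
Two applications of Fubini's theorem yield
\begin{align*}
 Y_{i+1}^o&\le C\int_{\R^N}(\tau_y/r_i^p)^sb_i(y,\tau_y)\d y
 \le C\eps^\beta\int_{\R^N}(\tau_y/r_i^p)^s(a_i+h_i)(y,\tau_y)\d y\\
 &\le C\eps^\beta(Y_i+G_i^+)\le C\eps^{\beta/2}Y_i .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
\emph{Step 1: The level function.} Let
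\[
 \kappa:=\max\Big\{\kappa_*,\sup_{i\ge0}\kappa_i\Big\},\qquad
 S_\infty:=\lim_{i\to\infty}S_i\in[-\infty,\infty).
\]
For $t\le S_{i+1}$ we have $\kappa^\alpha\ge d_i/r_i^p$, which tends to $\infty$
uniformly. For $t\ge S_{i+1}$ all $\kappa_j$ with $j>i$ vanish. Hence
$\min\{\kappa,M\}$ involves finitely many $\kappa_i$ and is Lipschitz on
$B_R\times[-T,0]$. Moreover $\{\kappa<\infty\}=\{t>S_\infty\}$. By \eqref{far},
$\kappa=\infty$ for $|x|\ge R-1$ and $t\le0$. So Lemma \ref{lem:energy} applies.

For $t<S_i$, the inequality $\kappa_{i+1}\ge\kappa_i$ is equivalent to
$\sigma_i\ge d_i/(1-\delta^p)$. The corresponding switching times decrease with $i$,
because $d_i>\delta^pd_{i-1}$. Therefore $\kappa=\kappa_*$ on $\{\sigma_0\le\frac18\}$,
which contains $Q^\circ$. The rest of $\{\kappa<\infty\}$ is the union of the zones
\[
 Z_0=\Big\{\tfrac18\le\sigma_0\le\tfrac{d_0}{1-\delta^p}\Big\},\qquad
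 Z_i=\Big\{\tfrac{\delta^pd_{i-1}}{1-\delta^p}\le\sigma_i\le\tfrac{d_i}{1-\delta^p}\Big\}
 \quad(i\ge1),
\]
and $\kappa=\kappa_i$ on $Z_i\supset D_i$. Consequently,
\[
 G:=\sum_{i\ge0}G_i\le\iint_{\{\kappa<v<K\kappa\}}\frac{|\nabla v|^p}\kappa\d x\d t
 +\mu(\{\kappa<\infty\})<\infty .
\]

\emph{Step 2: The error terms.} On $\{\frac18\le\sigma_0\le200\theta_0\}\cap\{t\le0\}$
we have $\theta_0\le\frac52$, $t\ge-1200$ and $\kappa_*\le\kappa_0\le C$. This set
lies in $Q_{1/\delta}$, so the integral of $w_0$ over it is at most $C\cY(v)$. In
particular, $Y_0^o\le C\cY(v)$.

By \eqref{slope}, $|\nabla S_i|\le C\sigma_i/r_i$ on $Z_i\cap\{t\le0\}$. There we
obtain
\[
 \Big[\kappa^{q-1}|\partial_t\kappa|+\kappa^{-1}|\nabla\kappa|^p\Big]\1_{\{v>\kappa\}}
 \le Cw_i\qquad\text{a.e.}
\]
The part of $Z_i$ where $\sigma_i\ge\theta_i/8$ lies in the domain of integration of
$Y_i$. For $i\ge1$, on the remaining part we have
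$d_{i-1}\le\sigma_{i-1}\le2d_{i-1}$ and $\kappa_{i-1}\le\kappa_i\le C\kappa_{i-1}$, so
that $w_i\le Cw_{i-1}$. This part contributes at most $CY_{i-1}$.

Let $\mathcal L$ denote the left-hand side of \eqref{cacc}. Lemma \ref{lem:energy}
now gives
\[
 \mathcal L+G\le C\Big[\cY(v)+\sum_{i\ge0}Y_i+\mu(\{\kappa<\infty\})\Big].
\]
Summing parts (iii) and (iv) of Lemma \ref{lem:front} over $i\le j$ yields
\[
 \sum_{i\le j}Y_i\le Y_0^o+C\eps^{\beta/2}\Big[\sum_{i\le j}Y_i+G\Big].
\]
For small $\eps$ it follows that $\sum_iY_i\le C\cY(v)+C\eps^{\beta/2}G$. We fix
$\eps$ so small that $G$ can be re-absorbed. Then
\begin{equation}\label{almost}
 \mathcal L+G\le C\big[\cY(v)+\mu(\{t>S_\infty\})\big].
\end{equation}

\emph{Step 3: The total delay is a potential.} Let $f:=C_1\sup_i\vartheta_i/r_i^p$.
Integrate over the disjoint annuli $r_{i+1}<|x-y|<r_i$, on which
$\vartheta_i(y)\ge\vartheta_i(x)/e$. For a suitable $C_1=C_1(N,p)$ this gives
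$I_1f\ge200\sum_i\vartheta_i$. By Lemma \ref{lem:front}\,(ii),
\[
 \int f^s\d x\le C\sum_iW_i\le C\eps^{\beta-1}G .
\]
By \eqref{total}, the condition $t>S_\infty(x)$ implies
$-t<2000-800e^{\delta|x|}+I_1f(x)$. If $\Lambda$ is large and $\rho\ge\Lambda$, then
\[
 2000-800e^{\delta|x|}\le\rho^p\big(2-e^{|x|/\rho}\big)\qquad\text{on }\R^N,
\]
as one checks separately for $|x|\le\rho/2$ and $|x|\ge\rho/2$. Thus
$\{S_\infty<t\le0\}\subset U_{\rho,1}(f)$, and
\[
 \mu(\{t>S_\infty\})\le\cM(\mu)+C\gamma\eps^{\beta-1}G .
\]
For $\gamma_o$ small, the last term is re-absorbed in \eqref{almost}. We arrive at
$\mathcal L+G\le C[\cY(v)+\cM(\mu)]$, which contains \eqref{cacc}.

\emph{Step 4: Passing to the next scale.} By Lemma \ref{lem:front}\,(ii), a critical
pair at step $0$ forces $G\ge c\eps^{1-\beta}$. For small $\eta_o$ there is
therefore no such pair.

Let $\tau'\ge\frac12e^{\delta|y'|}$, and put $y=\delta y'$ and $\tau=\delta^p\tau'$.
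Then $\cN_{v_\delta}(y',\tau')=|V|/(\tau|B_\delta|)$, where
\[
 V:=\{(x,t)\in B_\delta(y)\times(-2000\tau,0]:v^\alpha>\tau'/4\}\subset\{v>\kappa_*\}.
\]
The part of $V$ with $t\ge S_0(y)-\theta_0(y)$ lies in $Q_{1/\delta}$, so its measure
is at most $\eta_o$. Up to a null set, the rest is covered by the cylinders
$Q_0(y,2^j\theta_0(y))$ with $j\ge0$ and $2^j\theta_0(y)<S_0(y)+2000\tau$.

We claim that $S_0(y)\le1000\tau$. If $\theta_0(y)\le2$, then $S_0(y)\le0$. Otherwise
$|y|\ge\delta^{-1}\log2$, and $\tau\ge\frac12\delta^pe^{|y|}\ge\theta_0(y)$. This
proves the claim. By \eqref{inside}, on the covering cylinders we have
$(K\kappa_0)^\alpha\le15000K^\alpha\tau\le\tau'/4$. As they are not critical, they
contain a part of $V$ of measure at most $6000\eps\tau|B_\delta|$. Since
$\tau\ge\frac12\delta^p$, we get
$\cN_{v_\delta}(y',\tau')\le6000\eps+C\eta_o$. This is \eqref{next} if $\eta_o$ is
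small. \qed

\section{Proof of the potential estimates}\label{S:6}

We translate $z_o$ to the origin and put $r_j=\delta^jR/(2\Lambda)$. The intervals
$[\Lambda r_j,2\Lambda r_j]$ are disjoint and contained in $(0,R]$.

\subsection{Proof of Theorem \ref{thm:pme}}
Take $\gamma=\gamma_o$. By Lemma \ref{lem:chain} and \eqref{scaling} we may assume
that $k=1$, $r_0=1$, and that $(v,\mu)$ with $v=|u|^m$ is a subsolution in
$B_{2\Lambda}\times[-T,0]$. Let $(v_j,\mu_j)$ be its rescaling with $l=1$ and
$r=r_j$, and put
\[
 X_j:=\cY(v_j)+\cM(\mu_j).
\]
Note that $\cY(v_0)\le CT$. Given $\eta>0$, the hypothesis of the theorem with a
large enough constant implies
\[
 T+\cY(v_0)+\sum_{j\ge0}\cM(\mu_j)\le\eta .
\]
We will take $\eta\le\min\{\eps,\frac12\eta_o\}$ small in terms of the data. Then
$v_0$ is admissible. Each $v_j$ is a subsolution in
$B_{2\Lambda/r_j}\times[-T/r_j^2,0]$, so the size condition of Proposition
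\ref{prop:main} holds.

Let $h$ be piecewise linear, with $h=1$ on $[\frac12\kappa_*,\kappa_*]$ and $h=0$
outside $[\frac14\kappa_*,2\kappa_*]$. Put
$H(\xi)=\int_0^\xi h(\zeta)q\zeta^{q-1}\d\zeta$ and $w=H(v)$. By \eqref{renorm},
\[
 \partial_tw-\Div\big(h(v)A\big)\le\lambda:=\mu
 +C|\nabla v|^2\1_{\{\kappa_*<v<2\kappa_*\}}\d x\d t\qquad\text{in }Q_2 .
\]
Since $\nabla w=qv^{q-1}h(v)\nabla v$, Lemma \ref{lem:linear} applies. Moreover,
$\iint_{Q_2}w\le CT\le C\eta$.

We show by induction that $v_j$ is admissible and $\cY(v_j)\le\frac12X_{j-1}$ for
all $j\ge1$. Suppose that this holds up to the index $j\ge0$. Then
$\sum_{i\le j}X_i\le2\eta$. By \eqref{next}, $v_{j+1}$ is admissible. By
\eqref{cacc}, $\lambda(Q_{2r_i})\le CX_ir_i^N$ for $i\le j$. If $z\in Q_{r_j}$ and
$z'\in Q_{2r_i}\setminus Q_{2r_{i+1}}$ with $i<j$, then $|z-z'|_P\ge r_{i+1}$. Hence
Lemma \ref{lem:linear} gives
\[
 w(z)\le C\eta+C\int_{Q_{2r_j}}\frac{\d\lambda(z')}{|z-z'|_P^N}
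 \qquad\text{for a.e.\ }z\in Q_{r_j}.
\]
We require $C\eta\le\frac12H(\kappa_*)$. On $Q_{r_j}\cap\{v>\kappa_*\}$ the last
integral is then bounded from below by a positive constant. The kernel $|z|_P^{-N}$
belongs to weak $L^{(N+2)/N}(\R^{N+1})$, and therefore
\[
 \cY(v_{j+1})=\frac{|Q_{r_j}\cap\{v>\kappa_*\}|}{r_{j+1}^{N+2}}
 \le C\frac{\lambda(Q_{2r_j})^{1+\frac2N}}{r_j^{N+2}}\le CX_j^{1+\frac2N}\le\tfrac12X_j
\]
for small $\eta$. This completes the induction.

It follows that $X_j\to0$. By \eqref{cacc}, the mean value of
$(|u(\cdot,0)|-(K\kappa_*)^q)_+$ over $B_{2r_j}$ tends to $0$. At a Lebesgue point
this means $|u(0,0)|\le(K\kappa_*)^q$. Scaling back proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:plap}}
Here $q=1$ and $\alpha=2-p<1$. Let $\eta\le\frac12\eta_o$ be a small number to be
fixed, and put $\gamma=\min\{\gamma_o,(2\Lambda)^{-N}\eta\}$. We may assume that the
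integral in the statement is finite. Choose $\rho_j\in[\Lambda r_j,2\Lambda r_j]$ with
$\sum_j\ell(\rho_j)\le C\int_0^R\ell(\rho)\frac{\d\rho}\rho$. With a large constant
$C_2$, define
\[
 \ell_j:=2^{-j}C_2\Big(\frac{t_o}{R^p}\Big)^s+\sum_{i\ge0}2^{-|i-j|}\ell(\rho_i),
 \qquad l_0:=0,\qquad l_{j+1}:=l_j+4\kappa_*\ell_j .
\]
Then $\ell_j>\ell(\rho_j)$ and $\frac12\le\ell_{j+1}/\ell_j\le2$. Let $(v_j,\mu_j)$ be
the rescaling \eqref{scaling} of the subsolution $((|u|-l_j)_+,\mu)$ with $l=\ell_j$
and $r=r_j$. By the definition of $\ell(\rho_j)$,
\[
 \cM(\mu_j)\le\frac{\M_\gamma(0;\rho_j,\ell_j)}{\ell_jr_j^N}\le\gamma(2\Lambda)^N\le\eta .
\]
The time interval of $v_j$ has length $T_j=t_o/(\ell_j^\alpha r_j^p)\le\delta^{-3j}T_0$,
and its ball has radius $2\Lambda\delta^{-j}$. We choose $C_2$ so large that
$T_0\le\eps$ and $\cY(v_0)\le CT_0\le\eta$. Then $v_0$ is admissible, and the size
condition of Proposition \ref{prop:main} holds for all $j$.

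Suppose that $v_j$ is admissible and $\cY(v_j)\le\eta$. Put $\omega=\ell_{j+1}/\ell_j$.
We have
\[
 v_{j+1}(x,t)=\omega^{-1}\big(v_j(\delta x,\omega^\alpha\delta^pt)-4\kappa_*\big)_+ .
\]
Hence $\cN_{v_{j+1}}(y,\tau)\le\cN_{(v_j)_\delta}(y,\omega^\alpha\tau)$. As
$\omega^\alpha\ge\frac12$, it follows from \eqref{next} that $v_{j+1}$ is admissible.
Next we apply Lemma \ref{lem:measure} to $v_j$ with $y=0$, $\rho=1$, $t_*=\tau=3$ and
$l=\kappa_*$. In this case $Q^*\cap\{t\le0\}=Q^\circ$, so \eqref{cacc} gives
$X\le C\eta$. Since $\omega^\alpha\le2$,
\[
 \cY(v_{j+1})\le C\big|(B_1\times(-3,0))\cap\{v_j>4\kappa_*\}\big|
 \le C\eta^{1+\frac pN}\le\eta ,
\]
once $\eta$ is fixed small enough. By induction, \eqref{cacc} is available for all
$j$, and it yields
\[
 \fint_{B_{2r_j}}\big(|u(x,0)|-l_j\big)_+\d x\le C\ell_j\to0 .
\]
At a Lebesgue point we conclude that $|u(0,0)|\le\lim_jl_j=4\kappa_*\sum_j\ell_j$.
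This is the assertion. \qed

\section{The converse estimate and local boundedness}\label{S:7}

\subsection{Proof of Theorem \ref{thm:conv}}
By scaling we assume $\rho=k=1$, so that $R\ge1$. Fix $\tau\ge1$ and let
$J=[\max\{0,t_o-\tau\},t_o]$ and $v=u^m$. For $t\in J$ and $E\subset B_{5R}(x_o)$ put
\begin{gather*}
 \omega_t(E):=\int_Eu(x,t)\d x+\int_t^{t_o}\!\!\int_Eg\d x\d t',\\
 \omega^*(E):=\sup_{t\in J}\omega_t(E),\qquad\bar u:=\frac1\tau\int_Ju\d t .
\end{gather*}
Both $\int_E\bar u\d x$ and $\mu(E\times[t_o-\tau,t_o])$ are at most $\omega^*(E)$.

\emph{Step 1: An estimate on balls.} Fix $0<\epsilon<p-1$ such that
$b:=(1+\epsilon)(p-1)<q$. We claim that for concentric balls
$B_r\subset B_{2r}\subset B_{5R}(x_o)$,
\begin{equation}\label{ball}
 \omega^*(B_r)\le Cr^N+C\tau r^{N-p}\Big[\fint_{B_{2r}}\bar u^{b/q}\d x\Big]^{\frac{p-1}b}.
\end{equation}
Let $\eta$ be a standard cut-off function for $B_r\subset B_{2r}$. Testing with
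$\eta^p$ gives
\[
 \omega^*(B_r)\le Cr^N+\frac Cr\int_J\!\int|\nabla v|^{p-1}\eta^{p-1}\d x\d t .
\]
Define $l$ by $l^b=\frac1\tau\int_J\fint_{B_{2r}}v^b\d x\d t$. We may assume $l>0$.
Apply Lemma \ref{lem:chain} with $\phi=\eta^p(\xi+l)^{-\epsilon}$. Since $g\ge0$ and
$u(\cdot,t_o)\le1$, the inequalities of Young and H\"older give
\begin{align*}
 \int_J\!\int\frac{|\nabla v|^p\eta^p}{(v+l)^{1+\epsilon}}\d x\d t
 &\le Cl^{-\epsilon}r^N+\frac C{r^p}\int_J\!\int_{B_{2r}}(v+l)^{p-1-\epsilon}\d x\d t\\
 &\le Cl^{-\epsilon}\big[r^N+\tau r^{N-p}l^{p-1}\big].
\end{align*}
We combine this with the pointwise bound
\[
 \frac{|\nabla v|^{p-1}\eta^{p-1}}r\le l^\epsilon\frac{|\nabla v|^p\eta^p}{(v+l)^{1+\epsilon}}
 +l^{-\epsilon(p-1)}\frac{(v+l)^b}{r^p}
\]
and get $\omega^*(B_r)\le Cr^N+C\tau r^{N-p}l^{p-1}$. By Jensen's inequality in time,
$l^b\le\fint_{B_{2r}}\bar u^{b/q}$. This proves \eqref{ball}.

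\emph{Step 2: The unit scale.} Let $y\in B_R(x_o)$ and $D(x)=4-|x-y|$. The number
\[
 \mathcal S:=\sup_{x\in B_4(y)}D(x)^{ps}\,\omega^*\big(B_{D(x)/8}(x)\big)
\]
is finite. From \eqref{ball} and the inequalities of H\"older and Young we get, for
$r\le1$ and any $\epsilon'>0$,
\[
 \omega^*(B_r)\le\epsilon'\omega^*(B_{2r})+C(\epsilon')\tau^sr^{N-ps}.
\]
The ball $B_{D(x)/4}(x)$ is covered by $C(N)$ balls $B_{D(x')/8}(x')$ with
$D(x')\ge\frac12D(x)$. Hence
$\mathcal S\le C\epsilon'\mathcal S+C(\epsilon')\tau^s$. Choosing $\epsilon'$ small,
we obtain
\begin{equation}\label{unit}
 \omega^*(B_3(y))\le C\tau^s .
\end{equation}

\emph{Step 3: A weak type inequality.} Let $f\ge0$ be supported in $B_2(y)$ with
$\|f\|_{L^s}=1$. Let $I$ denote the untruncated Riesz potential of order $p$, and put
$O_\lambda=\{If>\lambda\}$. There is $\lambda_o=\lambda_o(N,s)$ such that
$O_\lambda\subset B_3(y)$ and $|O_\lambda|\le C\lambda^{-s}$ for $\lambda\ge\lambda_o$.

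For such $\lambda$ take a Whitney decomposition of $O_\lambda$ into cubes $P$ whose
dilates $P^\sharp=20\sqrt NP$ lie in $O_\lambda$ and have bounded overlap. Comparing
with a point outside $O_\lambda$ at distance comparable to the side of $P$, we find
$I(f\1_{\R^N\setminus3P})\le(C_3-1)\lambda$ on $P$, with $C_3=C_3(N,p)>1$. Thus
$I(f\1_{3P})>\lambda$ on $P\cap O_{C_3\lambda}$. With $r_P=\operatorname{diam}(3P)$
and \eqref{MW}, we get
\begin{align*}
 \lambda\,\omega_t(P\cap O_{C_3\lambda})
 &\le\int_{3P}f\,I_{r_P}(\omega_t|_P)\d x\\
 &\le C\|f\|_{L^s(3P)}\Big\|\sup_{r\le r_P}r^{p-N}\omega_t(P\cap B_r(\cdot))\Big\|_{L^{s'}}.
\end{align*}
By \eqref{ball}, the supremum is at most
$C\1_{P^\sharp}+C\tau\,\mathsf M(\bar u^{b/q}\1_{P^\sharp})^{(p-1)/b}$, where
$\mathsf M$ is the Hardy--Littlewood maximal operator. Note that
$s'(p-1)/b=q/b>1$. By the maximal theorem, the $s'$-th power of the last norm is at
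most $C|P|+C\tau^{s'}\int_{P^\sharp}\bar u\d x$. Summing over $P$ with H\"older's
inequality gives
\[
 \lambda\,\omega^*(O_{C_3\lambda})\le
 C\big[\lambda^{-s}+\tau^{s'}\omega^*(O_\lambda)\big]^{1/s'}.
\]
For $F(\lambda):=\lambda^s\omega^*(O_\lambda\cap B_3(y))$ and $\lambda\ge\lambda_o$ this
reads
\[
 F(C_3\lambda)\le C\big[1+\tau^{s'}F(\lambda)\big]^{1/s'}\le\tfrac12F(\lambda)+C\tau^s .
\]
By \eqref{unit}, $F(\lambda)\le C\tau^s$ for $\lambda\le C_3\lambda_o$. Iteration
extends this bound to all $\lambda>0$.

\emph{Step 4: Conclusion.} Let $E\subset B_R(x_o)$ and $I_1f\ge1$ on $E$. On $B_1(y)$
we have $I_1f\le I(f\1_{B_2(y)})$. By Step 3 and homogeneity,
\[
 \omega^*(E\cap B_1(y))\le C\tau^s\int_{B_2(y)}f^s\d x .
\]
Sum over a maximal $1$-separated set of points $y\in B_R(x_o)$. This gives
$\omega^*(E)\le C\tau^s\Cp_1(E)$, that is, $\K(z_o;1,1)\le C$. Since
$\Cp_1(B_2)\le C$, the bound for the effective mass follows from Lemma
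\ref{lem:nomemory}. \qed

\subsection{Proof of Corollaries \ref{cor:riesz} and \ref{cor:bdd}}
Corollary \ref{cor:riesz} follows at once from Theorem \ref{thm:pme} and Lemma
\ref{lem:nomemory}. We turn to Corollary \ref{cor:bdd}.

Fix $x\in\Omega$ and $t_1\in(0,T)$. Let $\eta_R$ be the supremum in \eqref{vanish}
for the ball $B_{2R}(x)$. We verify the hypotheses of Corollary \ref{cor:riesz} for
all $x_o\in B_R(x)$ and $t_o\in[t_1,T]$. The two parts of $\mu$ can be treated
separately.

The initial datum enters $\K$ only for $\tau\ge t_o$. Since $\Cp_\rho\ge\Cp_{2R}$ for
$\rho\le R$, it contributes at most $\eta_Rt_1^{-s}$ to $\K$. Its mass in
$B_{2\rho}(x_o)$ is at most $\eta_R\Cp_\rho(B_{2\rho})\le C\eta_R\rho^{N-2s}$, and
this mass enters the Riesz potential only if $2k^{1-m}\rho^2\ge t_o$. So it
contributes at most $C\eta_Rt_1^{-s}k$ to the potential. We fix $R$ so that
$\eta_Rt_1^{-s}$ is as small as required.

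Let $g^*$ be the decreasing rearrangement of $|g|$ on $B_{2R}(x)\times(0,T)$. The
contribution of $g$ to the potential is at most
\[
 \int_0^\infty\rho^{-N}\int_0^{Ck^{1-m}\rho^{N+2}}g^*(\zeta)\d\zeta\,\frac{\d\rho}\rho
 \le Ck^{\frac{(1-m)N}{N+2}}\|g\|_{L^{\frac{N+2}2,1}}=:\eta'_k\,k,
\]
and $\eta'_k\to0$ as $k\to\infty$. For the same reason, the mass of $|g|$ in any
cylinder of radius $r$ and length $k^{1-m}r^2$ is at most $C\eta'_kkr^N$.

Let $\tau\ge k^{1-m}\rho^2$, and let $\omega(E)$ be the mass of $|g|$ in
$(E\cap B_R(x_o))\times[t_o-\tau,t_o]$. Stacking cylinders gives
$\omega(B_r)\le C\eta'_kk^m\tau r^{N-2}$ for all balls of radius $r\le\rho$. By
H\"older's inequality,
\[
 (I_\rho f)^s(x')\le C\rho^{s-1}\int_{B_\rho(x')}|x'-y|^{s+1-N}f(y)^s\d y .
\]
Integrating against $\omega$ and using
$k^m\rho^{2s-2}=(k^{1-m}\rho^2)^{s-1}\le\tau^{s-1}$, we obtain
$\int(I_\rho f)^s\d\omega\le C\eta'_k\tau^s\int f^s\d x$. So $g$ contributes at most
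$C\eta'_k$ to $\K$. For large $k$, Corollary \ref{cor:riesz} yields $|u|\le Ck$ a.e.\
in $B_R(x)\times[t_1,T]$.

Conversely, let $u,g\ge0$ and let $u$ be locally bounded. Given $x$ and $t_o>0$,
choose $k$ with $u(\cdot,t_o)\le k$ near $x$. For small $R$ we have
$k^{1-m}R^2\le t_o$. Theorem \ref{thm:conv} with $\rho=R$ and $\tau=t_o$ bounds the
supremum in \eqref{vanish} by $Ct_o^s$. As $t_o$ is arbitrary, \eqref{vanish} follows.

Finally, let $m<\frac{N-2}N$ and $r_*=\frac N{2s}=\frac{N(1-m)}2>1$. The
Hardy--Littlewood--Sobolev inequality gives $|E|^{1-1/r_*}\le C\Cp_R(E)$. By
H\"older's inequality, every function in $L^{r_*}_{\rm loc}$ therefore satisfies
\eqref{vanish}. If $u\in L^r_{\rm loc}(\Omega_T)$ with $r\ge r_*$, then almost every
time can serve as the initial time. For $m=\frac{N-2}{N+2}$ we have $r_*=1+m$, so no
extra assumption is needed. \qed

\end{document}
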